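\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Path and a Fan: A Short Proof of Tight Recourse\\ in Dynamic Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a dynamic graph with $n$ vertices, $m$ edges and degrees at most $\Delta$, which must be kept properly edge colored with $\Delta+C$ colors. The \emph{recourse} of an update is the number of edges whose color it changes. Sadeh and Kaplan gave a deterministic algorithm for $C\ge\Delta/\phi+0.724$, where $\phi$ is the golden ratio, whose worst-case recourse is tight in most of that range.

We give a short, self-contained proof of their theorem, in a stronger form. For all $\Delta/2+1<C\le\Delta-2$, any coloring can be extended to a new edge in $O(m+\Delta)$ time by recoloring at most $1+4\log n/\log\frac{C-1}{\Delta-C+1}$ edges. The algorithm shifts colors along a simple path and then rotates colors around a single vertex. Its analysis consists of two averaging arguments.
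\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

An edge coloring of a graph is \emph{proper} if edges with a common endpoint get different colors.\footnote{Throughout, graphs are simple and colorings are proper.} For maximum degree $\Delta$, Vizing~\cite{Vizing} proved that $\Delta+1$ colors are enough. With $2\Delta-1$ colors the edges can be colored greedily in any order. With fewer, coloring one more edge may force us to change colors that were assigned earlier.

In the \emph{dynamic} model, edges are inserted and deleted subject to a degree bound $\Delta$, and the palette has a fixed size $\Delta+C$ with $C\le\Delta-2$. The number of old edges that change color in an update is its \emph{recourse}. A deletion needs no recoloring, so the task is to extend a coloring to one new edge while changing little of it.

Multi-step Vizing chains do this with recourse $O(\Delta^6\log^2n)$~\cite{Bernshteyn} and $O(\Delta^7\log n)$~\cite{Christiansen} for $C=1$, and with recourse $O(\epsilon^{-4}\log n)$ for $C=\epsilon\Delta$ by a randomized algorithm~\cite{BD}. Chang, He, Li, Pettie and Uitto~\cite{CHLPU} constructed colorings for which a logarithmic dependence on $n$ is unavoidable. Sadeh and Kaplan~\cite{SK} introduced the \emph{shift-tree} and used it to match this lower bound deterministically for large palettes. Their proof, the only one we know of, has three main parts. The depth of the tree is bounded by an exchange argument in a continuous game. A count of descendants then controls the paths that interfere with the last recoloring step. Finally, a case analysis tunes a multiplicity parameter.

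\medskip
\noindent\textbf{Our contributions are the following.}
\begin{enumerate}
\item We prove the main theorem of~\cite{SK} (Theorem~\ref{thm:SK}) without any of these three parts. We keep the idea of the shift-tree, but finish the recoloring by rotating a cyclic fan. The fan can be entered at any of its edges, and entering it as early as possible rules out interference.
\item The same proof gives more (Theorem~\ref{thm:main}). It needs only $C>\Delta/2+1$, it removes the factor $1/(C/\Delta-1/\phi)$ from the recourse, and it removes the $\Delta^2$ term from the running time.
\end{enumerate}

\noindent\textbf{Paper organization:}
Section~\ref{sec:overview} explains the idea and states the results, and Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{sec:related} compares known bounds and credits the ideas we borrow. Appendix~\ref{sec:formal} contains the whole proof of the upper bound. Appendix~\ref{sec:lower} proves the lower bound needed for tightness. No outside result is used in either proof.

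\section{Overview of Technique and Results}
\label{sec:overview}

Let $uv$ be the new edge of $G$, and let $\chi$ be the coloring of the other edges. Write $A(w)$ for the set of colors \emph{available} at a vertex $w$, meaning that $\chi$ puts them on no edge at $w$. Then $|A(w)|\ge C$ for every $w$.

Suppose that the uncolored edge is $px$, and that $A(p)$ and $A(x)$ are disjoint. Then each color of $A(p)$ lies on some edge $xy$. We can move that color to $px$ and leave $xy$ uncolored instead, and we say that $x$ \emph{points at} $y$. Exploring such moves breadth-first from $uv$ gives a shift-tree. Each explored vertex points at about $C$ others. So the tree grows geometrically, until some vertex $y$ is pointed at by a large set $S$.

If some $x\in S$ has available colors in common with $y$, we can finish at the edge $xy$. Otherwise, for each $x\in S$ the set $A(x)\cup A(y)$ misses only about $\Delta-C$ colors. Hence $x$ could take the color of all but about $\Delta-C$ of the edges between $S$ and $y$. Once $|S|$ is somewhat larger than $\Delta-C$, a few of these edges can pass their colors around in a cycle. This releases $\chi(xy)$ at every $x$ on the cycle, and $\chi(xy)$ is a color that the edge from $x$ to its parent can use.

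The one danger is that the tree path to $x$ uses up a color that the cycle needs. But we may choose $x$ freely on the cycle, so we take it closest to the root. Its path then avoids the rest of the cycle.

To state the results, put
\[
\rho=\frac{C-1}{\Delta-C+1}\qquad\text{and}\qquad r=\frac{\Delta+C}{\Delta-C}.
\]

\begin{theorem}[Extension]
\label{thm:main}
Let $\Delta/2+1<C\le\Delta-2$, so that $\rho>1$. Algorithm~\ref{alg:extend} deterministically extends any $(\Delta+C)$-edge-coloring of $G-uv$ to $G$. It takes $O(m+\Delta)$ time and recolors at most $1+4\log_\rho n$ edges.
\end{theorem}

The matching lower bound is due to~\cite{CHLPU}, with the correction and the extension to odd $\Delta+C$ given in~\cite{SK}. We include a proof for the range that we need.

\begin{theorem}[Lower Bound~\cite{CHLPU,SK}]
\label{thm:lower}
Let $\Delta/2\le C\le\Delta-2$ and $n\ge\Delta+C+2$. Some $n$-vertex graph with degrees at most $\Delta$ has a $(\Delta+C)$-edge-coloring of all but one edge that cannot be completed with fewer than $\frac15\log_r\frac{n}{\Delta-C}$ recolorings.
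\end{theorem}

Together they give the main theorem of Sadeh and Kaplan.

\begin{theorem}[Tight Recourse; Theorem 2.5 of~\cite{SK}]
\label{thm:SK}
Let $\Delta/\phi+0.724\le C\le\Delta-2$, where $\phi$ is the golden ratio. A deterministic algorithm maintains a dynamic $(\Delta+C)$-edge-coloring, spending on each insertion $O(m+\Delta^2)$ time and worst-case recourse
\[
O\Big(\frac{\log n}{\log r}\cdot\frac{1}{C/\Delta-1/\phi}\Big).
\]
This recourse is tight when $C/\Delta-1/\phi=\Omega(1)$ and $\Delta-C=O(n^{1-\delta})$ for a constant $\delta>0$.
\end{theorem}

As in~\cite{SK}, \emph{tight} means that for $n\ge\Delta+C+2$ some coloring needs this much recourse to be extended, up to a constant factor. We obtain recourse $O(\log_r n)$ in the whole range of Theorem~\ref{thm:SK}. Remark~\ref{rem:alln} shows that a small change makes the algorithm tight with no condition on $\Delta-C$.

\section{Conclusions and Open Questions}
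\label{sec:conclusion}

The proof compares two numbers. Each vertex points at about $C$ others, and we can finish once noticeably more than $\Delta-C$ vertices point at the same one. These numbers meet at $C\approx\Delta/2$, which Sadeh and Kaplan identify as the limit of their method even under ideal assumptions. \emph{Is there an equally short argument for $C=\epsilon\Delta$?}

Our search may also scan most of the graph before it recolors a few edges. \emph{Can the same recourse be achieved deterministically in polylogarithmic time?}

\appendix

\section{Related Work and Table of Recourse Bounds}
\label{sec:related}

Table~\ref{tab:results} lists the closest bounds. The expected recourse of randomized algorithms can be independent of $n$~\cite{BCPS,GP}, and so can the amortized or expected recourse on forests~\cite{KNS}. These guarantees concern update sequences that start from the empty graph, so they do not conflict with Theorem~\ref{thm:lower}.

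\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Extra colors & Recourse & Notes\\
\hline\hline
\cite{Christiansen} & $C=1$ & $O(\Delta^7\log n)$ & deterministic\\
\hline
\cite{BD} & $C=\epsilon\Delta$ & $O(\epsilon^{-4}\log n)$ & randomized\\
\hline
\cite{GP} & $C=\epsilon\Delta$ & $\mathrm{poly}(1/\epsilon)$ expected & oblivious adversary, $\Delta\ge\Delta_\epsilon$\\
\hline
\cite{SK} & $C\ge\Delta/\phi+0.724$ & $O\big(\frac{\log_r n}{C/\Delta-1/\phi}\big)$ & deterministic, time $O(m+\Delta^2)$\\
\hline
\textbf{Thm.~\ref{thm:main}} & $C>\Delta/2+1$ & $1+4\log_\rho n$ & deterministic, time $O(m+\Delta)$\\
\hline\hline
\cite{CHLPU,SK} & $C\ge\Delta/2$ & $\Omega\big(\log_r\frac{n}{\Delta-C}\big)$ & for a given coloring\\
\hline
\end{tabular}
\caption{Recourse per update, in the worst case unless marked otherwise.}
\label{tab:results}
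\end{table}

Our search is a simplified shift-tree, and stopping it when one vertex is reached many times is also an idea of~\cite{SK}. Fans go back to Vizing~\cite{Vizing}. Viewing the edges at a vertex as a digraph, and rotating colors along a cycle in it, appears in the work of Bonamy et al.~\cite{BDKLN} and Narboni~\cite{Narboni}. Lemma~\ref{lem:cycle} is a weak form of known bounds towards the Caccetta--H\"aggkvist conjecture~\cite{CS,Shen}, and its proof is the usual greedy covering argument~\cite{Lovasz}. The new step is Lemma~\ref{lem:finish}, which builds the fan only from vertices that point at its center and enters it at the shallowest one.

Sadeh and Kaplan also treat graphs of low arboricity, the case $C=\Delta-2$ for small $\Delta$, and a separation for shift-based algorithms. We do not revisit those results.

\section{Analysis of the Algorithm (Formal Section)}
\label{sec:formal}

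\subsection{Definitions and Observations}

Assume that $\Delta/2+1<C\le\Delta-2$, and set
\[
d=\Delta-C+1,\qquad \lambda=\sqrt\rho>1,\qquad\text{so that}\qquad C-1=\lambda^2d .
\]
The symbols $\chi$ and $A(\cdot)$ always refer to the initial coloring.

Algorithm~\ref{alg:extend} grows a tree $T$ rooted at $v$, in which $p(x)$ is the parent of $x$. We set $p(v)=u$, and $u$ never joins $T$. The set $S(y)$ holds the vertices that point at $y$. For $x\in T$, let $P_x$ be the path $(x_0,x_1,\dots,x_k)=(u,v,\dots,x)$ that consists of $uv$ followed by the tree path to $x$. This path is simple, and by construction
\[
\chi(x_ix_{i+1})\in A(x_{i-1})\qquad\text{for }1\le i<k.
\]
To \emph{shift along $P_x$} is to move, for $i=1,\dots,k-1$ in turn, the color of $x_ix_{i+1}$ to $x_{i-1}x_i$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A graph $G$ and a $(\Delta+C)$-edge-coloring $\chi$ of $G-uv$.}
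Start with $T=\{v\}$, $p(v)=u$, and all sets $S(y)$ empty.\;
\ForEach{vertex $x$ of $T$, in breadth-first order}{
  \If{$A(x)\cap A(p(x))\ne\emptyset$}{
    Shift along $P_x$, give $p(x)x$ a color from this intersection, and stop.\;
  }
  \ForEach{edge $xy$ with $y\ne u$ and $\chi(xy)\in A(p(x))$}{
    Add $x$ to $S(y)$. If $y\notin T$, add $y$ to $T$ with $p(y)=x$.\;
  }
  \If{$|S(y)|>\lambda d$ for some $y$}{
    Complete the coloring by Lemma~\ref{lem:finish}, and stop.\;
  }
}
\caption{Extending a coloring to the edge $uv$.}
\label{alg:extend}
\end{algorithm}

\begin{lemma}[Shift]
\label{lem:shift}
Shifting along $P_x$ gives a proper coloring of all edges except $p(x)x$. Each vertex $w$ loses at most one color of $A(w)$. The vertices $x$ and $p(x)$ lose none, and neither do the vertices outside $P_x$.
\end{lemma}

\begin{proof}
Step $i$ keeps the set of colors used at $x_i$, removes a color at $x_{i+1}$, and adds a color of $A(x_{i-1})$ at $x_{i-1}$. Since the path is simple, no other step adds a color at $x_{i-1}$. So every step is proper, and only $x_0,\dots,x_{k-2}$ lose an available color, one each.
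\end{proof}

In particular, the first stopping rule of the algorithm yields a proper coloring of $G$.

\subsection{Bounding the Depth of the Tree}

\begin{lemma}[Depth]
\label{lem:depth}
One of the two stopping rules eventually applies, and every vertex processed by the main loop has depth at most $\log_\lambda n$.
\end{lemma}

\begin{proof}
Let $N_t$ be the number of vertices of $T$ of depth at most $t$, so $N_0=1$. Suppose that all of them have been processed without stopping. For each such $x$, all colors of $A(p(x))$ appear on edges at $x$, and at most one of these edges goes to $u$. So $x$ points at no fewer than $C-1=\lambda^2d$ vertices. These have depth at most $t+1$, and each is pointed at by at most $\lambda d$ vertices. Counting pointers gives $\lambda^2d\,N_t\le\lambda d\,N_{t+1}$, that is, $N_{t+1}\ge\lambda N_t$.

Thus the loop never runs out of vertices, and if it reaches depth $t$ then $\lambda^t\le N_t\le n$.
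\end{proof}

\subsection{Fan Rotation and Results}

\begin{lemma}[Short Cycle]
\label{lem:cycle}
Consider a loopless digraph on a set $S$ with $|S|>\lambda d$, in which every vertex has at least $|S|-d$ out-neighbors. In $O(|S|^2)$ time we can find a directed cycle of length at most $1+\log_\lambda|S|$.
\end{lemma}

\begin{proof}
We grow a set $Z\subseteq S$, initially empty. Let $R$ be the set of vertices with no arc into $Z$. At most $d|R|$ pairs in $R\times S$ are non-arcs. Hence for some $z\in S$, at most $d|R|/|S|\le|R|/\lambda$ vertices of $R$ have no arc to $z$. Adding $z$ to $Z$ shrinks $R$ by a factor of at least $\lambda$, so $R$ is empty after at most $1+\log_\lambda|S|$ rounds. Now every vertex of $Z$ has an arc into $Z$, and following these arcs closes a cycle within $Z$.

For the time bound, keep for each $z$ the number of vertices of $R$ with no arc to $z$. Each round and each removal from $R$ then costs $O(|S|)$, and there are at most $|S|$ of each.
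\end{proof}

\begin{lemma}[Finishing at a Popular Vertex]
\label{lem:finish}
Let $S=S(y)$ and suppose that $|S|>\lambda d$. For some $x\in S$, we can color $G$ by shifting along $P_x$, recoloring at most $1+\log_\lambda n$ edges at $y$, and giving $p(x)x$ the color $\chi(xy)$.
\end{lemma}

\begin{proof}
Every $x\in S$ has $\chi(xy)\in A(p(x))$. So $y\ne p(x)$, and the edge $xy$ is not on $P_x$. By Lemma~\ref{lem:shift}, after shifting along $P_x$ the color $\chi(xy)$ is still available at $p(x)$. It therefore suffices to change the color of $xy$, by properly recoloring edges at $y$ that are not incident to $p(x)$.

\medskip
\noindent\textbf{Case 1:} $|A(x)\cap A(y)|\ge2$ for some $x\in S$. Shift along $P_x$. Since $x$ loses no available color and $y$ loses at most one, some color is still available at both. Give it to $xy$.

\medskip
\noindent\textbf{Case 2:} $|A(x)\cap A(y)|\le1$ for all $x\in S$. Form a digraph on $S$ with an arc $x\to z$ whenever $\chi(zy)\in A(x)$. It has no loops. If $x\to z$ is not an arc, then $\chi(zy)$ lies outside $A(x)\cup A(y)$. There are at most $\Delta+C-(2C-1)=d$ such colors, and different vertices $z$ give different colors. So Lemma~\ref{lem:cycle} provides a cycle of length at most $1+\log_\lambda n$.

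Let $x$ be a vertex of the cycle of least depth in $T$, and shift along $P_x$. Every other vertex of $P_x$, including $p(x)$, is either $u$ or shallower than $x$, so it is not on the cycle. Hence every $z$ on the cycle still has all of $A(z)$ available, and $zy$ still has color $\chi(zy)$. Now, simultaneously for all arcs $z\to z'$ of the cycle, give $zy$ the color $\chi(z'y)$. This permutes colors at $y$ and gives each $z$ one color from $A(z)$. So the coloring stays proper, and $xy$ has changed color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:shift}, \ref{lem:depth} and~\ref{lem:finish}, the algorithm ends with a proper coloring of $G$. It recolors at most $\log_\lambda n$ old edges on $P_x$ and at most $1+\log_\lambda n$ edges at $y$. The sum is $1+4\log_\rho n$.

As in~\cite{SK}, each vertex keeps an array that maps a color to its incident edge of that color, if there is one. A color change updates these arrays in constant time, and processing a vertex takes $O(\Delta)$ time. Every processed vertex, except possibly the last, has degree at least $C>\Delta/2$. So $O(1+m/\Delta)$ vertices are processed, in total time $O(m+\Delta)$. Lemma~\ref{lem:finish} spends $O(|S|\Delta+|S|^2)$ time to choose its case and find the cycle. This is also $O(m+\Delta)$, because $|S|\le\Delta$ and $S$ consists of processed vertices.
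\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SK}]
The hypothesis forces $\Delta\ge8$, and hence $C-1\ge0.618\Delta-0.276\ge0.58\Delta$. So Theorem~\ref{thm:main} applies, with $\rho>4/3$. Since $\Delta-C\ge2$, we have $\Delta-C\ge\frac23d$, and therefore
\[
r\le\frac{3\Delta}{d}=3(\rho+1)\le\rho^7 .
\]
The recourse of an insertion is thus at most $1+28\log_rn$. If it is nonzero, then all $\Delta+C$ colors appear at $u$ or $v$, so $n\ge(\Delta+C)/2\ge r$ and the additive $1$ is absorbed. We get recourse $O(\log_rn)$ and time $O(m+\Delta)$. This implies the stated bounds, as $0<C/\Delta-1/\phi<1$. Deletions need no recoloring.

Finally, if $\Delta-C=O(n^{1-\delta})$, then Theorem~\ref{thm:lower} gives a lower bound of $\Omega(\log_rn)$.
\end{proof}

\begin{remark}[Tightness for Every $n$]
\label{rem:alln}
\normalfont
Assume $\rho\ge4/3$, as in the range of Theorem~\ref{thm:SK}. If the search gets past $v$ then $N_1\ge C$, so the depth in Lemma~\ref{lem:depth} is at most $1+\log_\lambda(n/C)$. Next, stop the proof of Lemma~\ref{lem:cycle} as soon as $|R|<|S|-d$. This takes $O(1)$ rounds, because $|S|-d>(1-1/\lambda)|S|$. Every vertex of $Z$ now has an out-neighbor outside $R$, which in turn has an arc into $Z$. So there is a cycle of length at most $2|Z|=O(1)$.

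The recourse becomes $O(1+\log_r(n/C))$. For $n\ge\Delta+C+2$ both terms are at most $\log_r\frac n{\Delta-C}$, so this matches Theorem~\ref{thm:lower} with no condition on $\Delta-C$.
\end{remark}

\section{Lower Bound (Formal Section)}
\label{sec:lower}

We follow the layered construction of~\cite{CHLPU}. Allowing groups of unequal sizes avoids the leftover vertices in the version of~\cite{SK}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Construction.} Split the palette into sets $Q_0$ and $Q_1$ of sizes $\lceil\frac{\Delta+C}2\rceil$ and $\lfloor\frac{\Delta+C}2\rfloor$. Let $a=\Delta-|Q_0|=\lfloor\frac{\Delta-C}2\rfloor\ge1$. The graph has layers $0,\dots,L$. Each layer is divided into groups of at most $a$ vertices, and each group has a type, $0$ or $1$. Layer $0$ consists of $\{u\}$, of type $0$, and $\{v\}$, of type $1$. The edge $uv$ is uncolored.

For each group $B$ of type $i$ in a layer $j<L$, add $|Q_i|$ new vertices to layer $j+1$ and join each of them to all of $B$. Color this complete bipartite graph with $Q_i$, which is possible since $|B|\le|Q_i|$. Divide the new vertices into $\lceil|Q_i|/a\rceil$ groups of type $1-i$. The coloring is proper, and all degrees are at most $a+|Q_0|=\Delta$. Take the largest $L$ for which there are at most $n$ vertices, and pad with isolated vertices. Since $n\ge\Delta+C+2$, we have $L\ge1$.

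\medskip
\noindent\textbf{Number of layers.} We have $r\ge3$ and $a\ge(\Delta-C)/3$. So each group gives rise to at most $|Q_0|/a+1=\Delta/a\le3r\le r^2$ groups. Layer $j$ therefore has at most $2ar^{2j}\le(\Delta-C)r^{2j}$ vertices. The maximality of $L$ now gives $n<(\Delta-C)r^{2L+3}$, and hence $\log_r\frac n{\Delta-C}<2L+3\le5L$.

\medskip
\noindent\textbf{Recourse.} Suppose that a coloring of the whole graph changes no edge between layers $j$ and $j+1$, for some $j<L$. Then every type-$i$ vertex of layer $j$ uses all of $Q_i$ on its edges to the next layer. Its edges to the previous layer must therefore have colors in $Q_{1-i}$. A vertex of type $1-i$ in layer $j-1$ has $|Q_{1-i}|$ such edges, so it uses all of $Q_{1-i}$ on them. Repeating this down to layer $0$, we find that $u$ uses all of $Q_0$ and $v$ uses all of $Q_1$ on edges to layer $1$. No color is left for $uv$, a contradiction. So an edge changes between every two consecutive layers, and the recourse is at least $L$.
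\end{proof}

\end{document}
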